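\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the bound for projective codes]{A short proof of the semidefinite programming bound for projective codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the semidefinite programming bound of Bachoc, Passuello and Vallentin for projective codes, together with the explicit block diagonalization behind it.
\end{abstract}

\maketitle

\section{Introduction}

A network whose nodes send random linear combinations of their inputs scrambles the transmitted vectors, but keeps them inside their original span. For this reason Koetter and Kschischang \cite{KK} proposed to use subspaces as codewords. A \emph{projective code} is a set of linear subspaces of $\F_q^n$, and errors are measured by the \emph{subspace distance}
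\[
d_S(x,y)=\dim x+\dim y-2\dim(x\cap y).
\]
We write $A_q(n,d)$ for the largest size of a projective code whose distinct elements are at distance at least $d$.

\subsection{The bound for $A_q(n,d)$}

Bachoc, Passuello and Vallentin \cite{BPV} bounded $A_q(n,d)$ by a semidefinite program of size polynomial in $n$, stated below as Theorem~\ref{main}. It comes from the theta number by reduction under $GL_n(\F_q)$. The difficulty lies in describing the invariant positive semidefinite matrices, with exact constants, in terms of $q$-Hahn polynomials (Theorems~\ref{cone} and~\ref{formula}).

The proof in \cite{BPV} starts from Delsarte's decomposition into irreducible representations and his formula for the norms of lifted harmonic functions \cite{Del78}. It then applies the general reduction theorem of \cite{BGSV}. For the degree of the resulting polynomials it refers to an extension of an argument in \cite{Del78}.

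\subsection{Other approaches}

The $q$-Hahn polynomials attached to two Grassmann spaces go back to Dunkl \cite{Dunkl}. Marco and Parcet \cite{MP} derive them from a hypergeometric difference equation. The closest elementary argument is Schrijver's block diagonalization \cite{Sch05} for subsets of a finite set, which uses binomial inversion and alternating sums; its relation to Hahn polynomials is explained in \cite{Val}.

Srinivasan \cite{Sri11} gave the analog for subspaces. He takes an orthogonal symmetric Jordan basis, finds the lengths of its vectors by induction from a commutation relation, and applies $q$-binomial inversion. The basis is obtained from Schur's lemma in \cite{Sri11}, and from a recursive construction with characters in \cite{Sri14}. Heinlein and Ihringer \cite{HI} compute the blocks from intersection numbers. The $q$-Hahn description has recently been used in \cite{BSZ} to study the underlying coherent configuration.

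\smallskip
\emph{Here we deduce the bound, with all its constants, from a single fact: the projection onto the harmonic functions of level $k$ annihilates every invariant matrix of degree less than $k$.}
\smallskip

The proof needs no irreducibility, no commutation relation, no induction and no inversion or summation formula. Its tools are classical. Products of inclusion matrices as a basis appear in \cite{Del76,FW}, harmonic functions and their lifts in \cite{Del78,Sch05}, and the matrices $E_{kst}$ are those of \cite{BPV}. The saving comes from two steps that we have not met in earlier work. First, the constants are found by comparing two leading coefficients (Lemma~\ref{value}). Second, the polynomials are identified before anything is decomposed, so that their orthogonality yields the block diagonalization.

\subsection{Organization of the paper}

Section~\ref{sec2} sets up inclusion matrices and proves the fact above. Section~\ref{sec3} recalls the theta number and the definition of the $q$-Hahn polynomials. Section~\ref{sec4} proves the three theorems and treats the injection distance as well. No result from the literature is used in the proofs beyond basic linear algebra.

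\section{Elementary facts about projective space}\label{sec2}

Let $X$ be the set of subspaces of $\F_q^n$, let $X_s$ consist of those of dimension $s$, and let $G=GL_n(\F_q)$. We regard $\R^{X_s}$ as the space of vectors in $\R^X$ supported on $X_s$. Matrices denoted by $M,N,F,W,P,E$ are real and indexed by $X\times X$, and $\langle M,N\rangle=\tr(M^\T N)$.

\subsection{Counting subspaces}

For integers $i,j\ge0$, an $i$-dimensional space has
\begin{equation}\label{gauss}
\qb{i}{j}=\prod_{r=0}^{j-1}\frac{q^{i-r}-1}{q^{j-r}-1}
\end{equation}
subspaces of dimension $j$, and equally many of codimension $j$. \emph{This is a polynomial of degree exactly $j$ in $q^i$.} For $j\le i$ it equals $[i]!/([j]!\,[i-j]!)$, where $[i]!=(q-1)(q^2-1)\cdots(q^i-1)$.

Let $s\le t$ and $x\in X_s$. The number of $y\in X_t$ with $\dim(x\cap y)=s-u$ is
\begin{equation}\label{weight}
w(n,s,t;u)=\qb{s}{u}\qb{n-s}{t-s+u}q^{u(t-s+u)}.
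\end{equation}
Indeed, the three factors count the choices of $x\cap y$, of $x+y$, and of a complement to $x/(x\cap y)$ in $(x+y)/(x\cap y)$. The values of $u$ that occur are $0,\dots,\min(s,n-t)$.

\subsection{Inclusion matrices}

By extending a basis of $x\cap y$, one sees that the $G$-orbit of $(x,y)$ is determined by its \emph{type} $(\dim x,\dim y,\dim(x\cap y))$. A matrix is \emph{invariant} if it is constant on these orbits. Products and transposes of invariant matrices are invariant. Let $\A_{st}$ be the space of invariant matrices supported on $X_s\times X_t$.

The \emph{inclusion matrix} $W_{js}\in\A_{js}$ has entry $1$ at $(z,x)\in X_j\times X_s$ if $z\subseteq x$, and entry $0$ elsewhere. In particular, $W_{kk}$ is the identity on $X_k$. Counting intermediate subspaces gives
\begin{equation}\label{trans}
W_{jk}W_{ks}=\qb{s-j}{k-j}W_{js}\qquad(j\le k\le s).
\end{equation}

\begin{Def}\label{degree}
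A matrix $M\in\A_{st}$ has \emph{degree at most $k$} if $M(x,y)=p(q^{\dim(x\cap y)})$ on $X_s\times X_t$ for some polynomial $p$ of degree at most $k$. Only the zero matrix has negative degree.
\end{Def}

\begin{Lemma}\label{span}
Every $M\in\A_{st}$ has degree at most $\min(s,t)$. It has degree at most $k$ if and only if it is a linear combination of the matrices $W_{js}^\T W_{jt}$ with $j\le k$.
\end{Lemma}

\begin{proof}
The first claim is interpolation, since $\dim(x\cap y)$ takes at most $\min(s,t)+1$ values. The second follows from \eqref{gauss}, since the $(x,y)$-entry of $W_{js}^\T W_{jt}$ is $\qb{\dim(x\cap y)}{j}$.
\end{proof}

\subsection{Harmonic projections}

For $0\le k\le n/2$, let $H_k$ be the kernel of $W_{k-1,k}$ in $\R^{X_k}$, with $H_0=\R^{X_0}$. Its dimension $h_k$ is positive, because $|X_k|>|X_{k-1}|$ for $1\le k\le n/2$. Let $P_k$ be the orthogonal projection of $\R^X$ onto $H_k$. Since $G$ preserves $H_k$, we have $P_k\in\A_{kk}$.

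\begin{Lemma}\label{kill}
If $M\in\A_{kt}$ has degree less than $k$, then $P_kM=0$.
\end{Lemma}

\begin{proof}
For $j<k$, the matrix $W_{jk}$ is a multiple of $W_{j,k-1}W_{k-1,k}$ by \eqref{trans}. Hence $W_{jk}P_k=0$, that is, $P_kW_{jk}^\T=0$. Now apply Lemma~\ref{span}.
\end{proof}

\section{The semidefinite programming method}\label{sec3}

\subsection{The theta number}

For projective codes, Lov\'asz's theta number \cite{Lov} with the nonnegativity constraint of \cite{Sch79} reads
\begin{equation}\label{theta}
\begin{aligned}
\vartheta'=\max\Big\{\sum_{x,y\in X}F(x,y)\ :\ {}&F\succeq0,\ F\ge0,\ \tr F=1,\\[-1.5ex]
&F(x,y)=0\text{ if }0<d_S(x,y)<d\Big\}.
\end{aligned}
\end{equation}
Here $F\succeq0$ means symmetric and positive semidefinite, and $F\ge0$ is meant entrywise. The feasible set is compact, so the maximum exists. If $\chi$ is the indicator vector of a nonempty code $\mathcal C$ of minimum distance at least $d$, then $F=\chi\chi^\T/|\mathcal C|$ is feasible and has value $|\mathcal C|$. Thus $A_q(n,d)\le\vartheta'$.

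\subsection{The $q$-Hahn polynomials}

\begin{Def}\label{hahn}
Let $0\le s\le t\le n$ and $m=\min(s,n-t)$. The \emph{$q$-Hahn polynomials} $Q_k(n,s,t;u)$, $0\le k\le m$, are the orthogonal polynomials for the weights \eqref{weight} on $u=0,\dots,m$, where $Q_k$ has degree $k$ in $q^{-u}$ and takes the value $1$ at $u=0$.
\end{Def}

This is the definition in \cite{BPV}, whose variable $q^{1-u}\qb{u}{1}$ is an affine function of $q^{-u}$. By Gram--Schmidt, degree and orthogonality determine $Q_k$ up to a scalar. That it can be normalized at $u=0$ is classical, and also follows from the proof of Theorem~\ref{formula}.

View the matrices in $\A_{st}$ as functions of $u=s-\dim(x\cap y)$. Then Definition~\ref{degree} measures the degree in $q^{-u}$, and \eqref{weight} gives
\begin{equation}\label{inner}
\langle M,N\rangle=\qb{n}{s}\sum_{u=0}^m w(n,s,t;u)\,M(u)N(u).
\end{equation}
So $Q_0,\dots,Q_m$ form an orthogonal basis of $\A_{st}$.

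\section{Semidefinite programming bounds for projective codes}\label{sec4}

\subsection{Invariant positive semidefinite matrices}

For $0\le k\le n/2$ and $k\le s,t\le n-k$, put
\[
E_{kst}=|X|\,W_{ks}^\T P_kW_{kt}\in\A_{st},
\qquad
\nu_{ks}=q^{k(s-k)}\qb{n-2k}{s-k}>0.
\]
Note that $E_{kts}=E_{kst}^\T$. These are the zonal matrices of \cite{BPV}. Indeed, if $(e_i)$ is a basis of $H_k$ that is orthonormal for $|X|^{-1}\sum_xf(x)g(x)$, then $|X|P_k=\sum_ie_ie_i^\T$, and so $E_{kst}(x,y)=\sum_i(W_{ks}^\T e_i)(x)\,(W_{kt}^\T e_i)(y)$.

\begin{Thm}\label{cone}
The $E_{kst}$ form an orthogonal basis of the space of invariant matrices. A matrix $F$ is invariant and positive semidefinite if and only if
\begin{equation}\label{expand}
F=\sum_{k=0}^{\lfloor n/2\rfloor}\ \sum_{s,t=k}^{n-k}(F_k)_{st}\,E_{kst}
\end{equation}
with positive semidefinite matrices $F_k$ of order $n-2k+1$. The coefficients of any invariant $F$ are
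\begin{equation}\label{coeff}
(F_k)_{st}=\frac{\langle F,E_{kst}\rangle}{|X|^2\,h_k\,\nu_{ks}\,\nu_{kt}}.
\end{equation}
\end{Thm}

We shall derive this from the following formula for the entries.

\begin{Thm}\label{formula}
For $k\le s\le t\le n-k$, $x\in X_s$ and $y\in X_t$,
\[
E_{kst}(x,y)=|X|\,h_k\,\nu_{kt}\,\frac{\qb{t-k}{s-k}}{\qb{n}{t}\qb{t}{s}}\;Q_k\big(n,s,t;s-\dim(x\cap y)\big).
\]
\end{Thm}

\begin{proof}[Proof of Theorem~\ref{formula}]
One lemma identifies the polynomial and a second one finds the constant.

\begin{Lemma}\label{shape}
The matrix $E_{kst}$ has degree at most $k$ and is orthogonal to all matrices in $\A_{st}$ of degree less than $k$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{span}, $P_k$ is a combination of the $W_{jk}^\T W_{jk}$ with $j\le k$. By \eqref{trans}, $E_{kst}$ is therefore a combination of the $W_{js}^\T W_{jt}$ with $j\le k$. Next, for $j<k$,
\[
\langle E_{kst},W_{js}^\T W_{jt}\rangle
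=|X|\tr\big(W_{kt}^\T\,P_k\,(W_{ks}W_{js}^\T)\,W_{jt}\big)=0,
\]
because $W_{ks}W_{js}^\T$ lies in $\A_{kj}$, so has degree at most $j$, and Lemma~\ref{kill} applies.
\end{proof}

\begin{Lemma}\label{value}
If $x\subseteq y$, then
\[
E_{kst}(x,y)=|X|\,h_k\,q^{k(t-k)}\,\frac{\qb{s}{k}\qb{n-t}{k}}{\qb{n}{k}\qb{n-k}{k}}.
\]
\end{Lemma}

\begin{proof}
Put $\ell=n-k-t\ge0$. Let $a\in X_k$ and $z\in X_t$ meet in dimension $i$, so that $a+z$ has codimension $\ell+i$. Then
\[
W_{kt}(a,z)=\qb{i}{k},\qquad
\big(W_{k,n-k}W_{t,n-k}^\T\big)(a,z)=\qb{\ell+i}{k},
\]
since the second entry counts the subspaces of codimension $k$ containing $a+z$. By \eqref{gauss}, both entries are polynomials of degree $k$ in $q^i$, and the second leading coefficient is $q^{k\ell}$ times the first. So Lemma~\ref{kill} gives
\[
P_kW_{kt}=q^{-k\ell}\,P_kW_{k,n-k}W_{t,n-k}^\T.
\]
Multiplying on the left by $|X|W_{ks}^\T$, we get
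\[
E_{kst}(x,y)=|X|\,q^{-k\ell}
\sum_{\substack{a\in X_k\\ a\subseteq x}}\ \sum_{\substack{b\in X_{n-k}\\ b\supseteq y}}
(P_kW_{k,n-k})(a,b).
\]
As $x\subseteq y$, every pair in this sum satisfies $a\subseteq b$ and so has type $(k,n-k,k)$. All terms are therefore equal, and
\[
E_{kst}(x,y)=C\,q^{k(t-k)}\qb{s}{k}\qb{n-t}{k}
\]
with $C$ independent of $s$ and $t$. To find $C$, take $s=t=k$. The left side is then a diagonal entry of $|X|P_k$, which is $|X|h_k/\qb{n}{k}$ because $P_k$ has trace $h_k$ and constant diagonal on $X_k$.
\end{proof}

By Lemma~\ref{shape} and \eqref{inner}, $E_{kst}$ is a multiple of the $k$-th orthogonal polynomial for the weights \eqref{weight}. Lemma~\ref{value} gives its value at $u=0$, which is not zero. This value is the constant in the theorem, since cancelling $q$-factorials gives
\[
\frac{\qb{s}{k}\qb{n-t}{k}}{\qb{n}{k}\qb{n-k}{k}}
=\frac{[s]!\,[n-t]!\,[n-2k]!}{[s-k]!\,[n-t-k]!\,[n]!}
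=\frac{\qb{n-2k}{t-k}\qb{t-k}{s-k}}{\qb{n}{t}\qb{t}{s}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cone}]
For $s\le t$, Theorem~\ref{formula} shows that the $E_{kst}$ with $0\le k\le\min(s,n-t)$ are an orthogonal basis of $\A_{st}$. Transposition covers $s>t$, and distinct spaces $\A_{st}$ have disjoint supports. This proves the first assertion.

By Lemma~\ref{span}, $W_{ks}W_{ks}^\T\in\A_{kk}$ is a multiple of $W_{kk}$ plus a matrix of degree less than $k$. Hence $P_kW_{ks}W_{ks}^\T P_k=\lambda P_k$ for some $\lambda$. Theorem~\ref{formula} gives $\tr E_{kss}=|X|h_k\nu_{ks}$, so taking traces shows that $\lambda=\nu_{ks}$. Therefore
\begin{equation}\label{norm}
\langle E_{kst},E_{kst}\rangle=|X|\,\nu_{ks}\tr E_{ktt}=|X|^2h_k\nu_{ks}\nu_{kt},
\end{equation}
and \eqref{coeff} follows.

Finally, for every real vector $c=(c_k,\dots,c_{n-k})$,
\begin{equation}\label{square}
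\sum_{s,t}c_sc_tE_{kst}=|X|\Big(\sum_sc_sP_kW_{ks}\Big)^{\!\T}\Big(\sum_tc_tP_kW_{kt}\Big)\succeq0.
\end{equation}
If every $F_k$ is positive semidefinite, it is a sum of matrices $cc^\T$, so \eqref{expand} is positive semidefinite by \eqref{square}. Conversely, let $F\succeq0$ and define $F_k$ by \eqref{coeff}. Then $F_k$ is symmetric and
\[
c^\T F_kc=\frac1{|X|^2h_k}\Big\langle F,\ \sum_{s,t}\frac{c_s}{\nu_{ks}}\frac{c_t}{\nu_{kt}}E_{kst}\Big\rangle\ge0,
\]
again by \eqref{square}.
\end{proof}

\begin{Rem}
The value of $h_k$ was not needed, but it follows at once. For $s\le n/2$, apply Parseval's identity to $W_{ss}$, using $\langle W_{ss},E_{kss}\rangle=|X|h_k\nu_{ks}$ and \eqref{norm}. This gives $\qb{n}{s}=h_0+\dots+h_s$, so $h_k=\qb{n}{k}-\qb{n}{k-1}$ for $k\ge1$.
\end{Rem}

\subsection{Reduction of the program \eqref{theta}}

The types on which a feasible matrix of \eqref{theta} may be nonzero form the set
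\begin{align*}
\Omega(d)=\{(s,t,i):\ {}&0\le s,t\le n,\quad\max(0,s+t-n)\le i\le\min(s,t),\\
&s=t=i\ \text{ or }\ s+t-2i\ge d\}.
\end{align*}
Take real variables $x_{sti}=x_{tsi}$ indexed by $\Omega(d)$, and put $x_{sti}=0$ for all other types. For $0\le k\le n/2$, let $F_k(x)$ be the symmetric matrix whose entries for $k\le s\le t\le n-k$ are
\begin{equation}\label{Fk}
F_k(x)_{st}=\frac1{|X|}\sum_ix_{sti}\,
\frac{\qb{t-k}{s-k}\,q^{-k(s-k)}}{\qb{n}{t}\qb{t}{s}\qb{n-2k}{s-k}}\;Q_k(n,s,t;s-i).
\end{equation}

\begin{Thm}[Bachoc, Passuello and Vallentin \cite{BPV}]\label{main}
We have
\[
\begin{aligned}
A_q(n,d)\le\max\Big\{\sum_{(s,t,i)\in\Omega(d)}x_{sti}\ :\ {}&x_{sti}\ge0,\quad\sum_{s=0}^nx_{sss}=1,\\
&F_k(x)\succeq0\ \text{ for }0\le k\le\lfloor n/2\rfloor\Big\},
\end{aligned}
\]
and the maximum equals $\vartheta'$.
\end{Thm}

\begin{proof}
Let $F$ be feasible in \eqref{theta}. Replacing each entry by the mean over its orbit amounts to averaging over $G$, and so preserves feasibility and the objective value. We may thus assume that $F$ is invariant.

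Let $x_{sti}$ be the sum of the entries of $F$ on the pairs of type $(s,t,i)$. The map $F\mapsto x$ is a bijection from the symmetric invariant matrices supported on the types in $\Omega(d)$ to the symmetric families $(x_{sti})$. It turns the objective function, the trace and the condition $F\ge0$ into $\sum x_{sti}$, $\sum x_{sss}$ and $x_{sti}\ge0$. Substituting Theorem~\ref{formula} into \eqref{coeff} gives exactly \eqref{Fk}. So by Theorem~\ref{cone}, $F\succeq0$ if and only if all $F_k(x)\succeq0$. The two programs therefore have the same maximum, and $A_q(n,d)\le\vartheta'$.
\end{proof}

\begin{Rem}
The feasible point coming from a code $\mathcal C$ has $x_{sti}$ equal to the number of pairs of type $(s,t,i)$ in $\mathcal C^2$, divided by $|\mathcal C|$. Hence $\sum_{t,i}x_{sti}=|\mathcal C\cap X_s|$. As in \cite{BPV}, any valid linear inequality on these cardinalities may be added to the program, and the optimum remains an upper bound for $A_q(n,d)$.
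\end{Rem}

\subsection{Injection distance}

The metric entered the proof only through the set $\Omega(d)$. For the injection distance $\max(\dim x,\dim y)-\dim(x\cap y)$ of \cite{SK}, replace the condition $s+t-2i\ge d$ in $\Omega(d)$ by $\max(s,t)-i\ge d$. The same proof then gives the semidefinite programming bound of \cite{BPV} for this metric.

\begin{thebibliography}{99}

\bibitem{BGSV} C. Bachoc, D. C. Gijswijt, A. Schrijver and F. Vallentin, \emph{Invariant semidefinite programs}, in: Handbook on Semidefinite, Conic and Polynomial Optimization, Springer, 2012, 219--269.

\bibitem{BPV} C. Bachoc, A. Passuello and F. Vallentin, \emph{Bounds for projective codes from semidefinite programming}, Adv. Math. Commun. 7 (2013), 127--145; arXiv:1205.6406.

\bibitem{BSZ} E. Bannai, S. Suda and Y. Zhu, \emph{$P$-polynomial coherent configurations}, arXiv:2608.03834 (2026).

\bibitem{Del76} P. Delsarte, \emph{Association schemes and $t$-designs in regular semilattices}, J. Combin. Theory Ser. A 20 (1976), 230--243.

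\bibitem{Del78} P. Delsarte, \emph{Hahn polynomials, discrete harmonics, and $t$-designs}, SIAM J. Appl. Math. 34 (1978), 157--166.

\bibitem{Dunkl} C. F. Dunkl, \emph{An addition theorem for some $q$-Hahn polynomials}, Monatsh. Math. 85 (1978), 5--37.

\bibitem{FW} P. Frankl and R. M. Wilson, \emph{The Erd\H{o}s--Ko--Rado theorem for vector spaces}, J. Combin. Theory Ser. A 43 (1986), 228--236.

\bibitem{HI} D. Heinlein and F. Ihringer, \emph{New and updated semidefinite programming bounds for subspace codes}, arXiv:1809.09352.

\bibitem{KK} R. Koetter and F. R. Kschischang, \emph{Coding for errors and erasures in random network coding}, IEEE Trans. Inform. Theory 54 (2008), 3579--3591.

\bibitem{Lov} L. Lov\'asz, \emph{On the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 1--7.

\bibitem{MP} J. M. Marco and J. Parcet, \emph{Laplacian operators and Radon transforms on Grassmann graphs}, arXiv:math/0404019.

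\bibitem{Sch79} A. Schrijver, \emph{A comparison of the Delsarte and Lov\'asz bounds}, IEEE Trans. Inform. Theory 25 (1979), 425--429.

\bibitem{Sch05} A. Schrijver, \emph{New code upper bounds from the Terwilliger algebra and semidefinite programming}, IEEE Trans. Inform. Theory 51 (2005), 2859--2866.

\bibitem{SK} D. Silva and F. R. Kschischang, \emph{On metrics for error correction in network coding}, IEEE Trans. Inform. Theory 55 (2009), 5479--5490.

\bibitem{Sri11} M. K. Srinivasan, \emph{The complexity of the $q$-analog of the $n$-cube}, arXiv:1111.1799.

\bibitem{Sri14} M. K. Srinivasan, \emph{The Goldman--Rota identity and the Grassmann scheme}, Electron. J. Combin. 21(1) (2014), P1.37.

\bibitem{Val} F. Vallentin, \emph{Symmetry in semidefinite programs}, Linear Algebra Appl. 430 (2009), 360--369; arXiv:0706.4233.

\end{thebibliography}

\end{document}
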